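\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Non-metric spectral triples of lamplighter groups]{A Short Proof That Word-Length Spectral Triples of $(\mathbb{Z}/2\mathbb{Z})\wr\mathbb{F}_{d}$ Are Not Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word-length function on a group determines a spectral triple on the reduced group C$^{\ast}$-algebra, and with it a distance between states. Klisse showed that for $(\mathbb{Z}/2\mathbb{Z})\wr\mathbb{F}_{d}$ with $d\geq2$ this distance does not induce the weak$^{\ast}$-topology, whichever finite generating set is used. We give a short, self-contained proof, based on the pigeonhole principle and one application of the Cauchy--Schwarz inequality. It applies without change when $\mathbb{F}_{d}$ is replaced by any finitely generated group containing a free subsemigroup of rank two, and so it also answers Klisse's question on lamplighters over hyperbolic groups.
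\end{abstract}


\maketitle

\section*{Introduction}

In non-commutative geometry, distances are measured with a Dirac operator. Connes \cite{Connes89} observed that a spectral triple $(\mathcal{A},\mathcal{H},D)$ defines a distance between states, obtained by testing them against the elements $z\in\mathcal{A}$ with $\Vert[D,z]\Vert\leq1$. Rieffel's theory of \emph{compact quantum metric spaces} \cite{Rieffel99,Rieffel04} singles out the case in which this distance induces the weak$^{\ast}$-topology. The triple is then called a \emph{spectral metric space}.

Among the first examples in \cite{Connes89} are the triples $(\mathbb{C}[G],\ell^{2}(G),D_{\ell})$, where $G$ is a finitely generated group and $D_{\ell}$ is multiplication by a word-length function $\ell$. They are known to be metric for $\mathbb{Z}^{d}$ by Rieffel \cite{Rieffel02}, for word-hyperbolic groups by Ozawa and Rieffel \cite{OzawaRieffel}, and for groups of polynomial growth by Christ and Rieffel \cite{ChristRieffel}.

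The first counterexamples are due to Klisse \cite{Klisse}, who proved that no word-length triple of $(\mathbb{Z}/2\mathbb{Z})\wr\mathbb{F}_{d}$, $d\geq2$, is metric. Austad and Kyed \cite{AustadKyed} have since obtained an amenable counterexample, by showing that the classical lamplighter group admits a generating set whose triple is not metric. The aim of this note is to give a simpler proof of Klisse's theorem, for all generating sets. The proof uses so little about $\mathbb{F}_{d}$ that it yields the following statement.

\begin{introtheorem}\label{MainTheorem}
Let $\Gamma$ be a finitely generated group containing a free subsemigroup of rank two, for example $\Gamma=\mathbb{F}_{d}$ with $d\geq2$. Let $\ell$ be the word-length function of any finite symmetric generating set of $G:=(\mathbb{Z}/2\mathbb{Z})\wr\Gamma$. Then $(\mathbb{C}[G],\ell^{2}(G),D_{\ell})$ is not a spectral metric space.
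\end{introtheorem}

As in \cite{Klisse}, the task is to bound the commutators of $D_{\ell}$ with averages of many lamp toggles. Klisse controls the change of length under a toggle by the distance to a convex hull in the Cayley tree. He then dominates the commutator by a sum of auxiliary operators indexed by subtrees, and estimates these by a case analysis of lamp configurations.

We keep track only of the amount by which a toggle \emph{shortens} an element. This loses nothing, because a toggle is an involution: every increase in length is a decrease read backwards. By Cauchy--Schwarz, it then suffices to bound the mean square of these decreases at one group element at a time (Theorem \ref{CommutatorBound}). That bound is a pigeonhole argument, since of two nearby toggles at most one can shorten a given element by much (Proposition \ref{MeanSquare}). No convex hulls, decompositions of $\ell^{2}(G)$ or compactness criteria are needed, and the proof quotes no earlier result.

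Theorem \ref{MainTheorem} answers \cite[Question 3.5]{Klisse} on hyperbolic base groups affirmatively. It also provides solvable groups for which every word-length triple fails to be metric; see Remark \ref{Examples}.

\subsection*{Attribution}

Two ideas are taken from \cite{Klisse}: testing on averages of toggles, and inserting a toggle into a geodesic word. Lemma \ref{Insertion} is a pared-down form of the insertion argument in \cite[Proposition 2.3]{Klisse}, and our count of toggles takes the place of \cite[Lemma 3.2]{Klisse}. Sums of squares of one-sided differences are a standard tool in concentration of measure \cite{Talagrand93,BLM03}, and estimating the cost of a point by the distance to its nearest neighbour is familiar from the travelling salesman problem \cite{Steele97}. Austad and Kyed \cite{AustadKyed} also bound a commutator by a second moment with geometric tails, in their proof that $\mathbb{F}_{2}$ does not give a matrix compact quantum metric space.

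\section{Preliminaries and notation}

\subsection{General notation}

The symbol $e$ stands for the neutral element of a group, $\#E$ for the size of a finite set $E$, and $\bigtriangleup$ for symmetric difference. Elements $a,b$ of a group generate a \emph{free subsemigroup of rank two} if distinct words in the letters $a$ and $b$, without inverses, represent distinct elements.

\subsection{Spectral triples of word-length functions}

Let $\ell$ be the word-length function of a finite symmetric generating set of a group $G$. The group algebra $\mathbb{C}[G]$ acts on $\ell^{2}(G)$ by $\lambda_{\eta}\delta_{\gamma}=\delta_{\eta\gamma}$. Its norm closure is $C_{\mathrm{r}}^{\ast}(G)$, and $\tau$ denotes the vector state of $\delta_{e}$. The self-adjoint operator given by $D_{\ell}\delta_{\gamma}=\ell(\gamma)\delta_{\gamma}$ has the bounded commutators
\begin{equation}\label{eq:Commutator}
[D_{\ell},\lambda_{\eta}]\delta_{\gamma}=\bigl(\ell(\eta\gamma)-\ell(\gamma)\bigr)\delta_{\eta\gamma}\qquad(\eta,\gamma\in G).
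\end{equation}

\begin{definition}[\cite{Connes89,Rieffel99}]
The triple $(\mathbb{C}[G],\ell^{2}(G),D_{\ell})$ is a \emph{spectral metric space}, or \emph{metric}, if
\[
\rho_{\ell}(\varphi,\psi):=\sup\bigl\{|\varphi(z)-\psi(z)|\;\big|\;z\in\mathbb{C}[G],\ \Vert[D_{\ell},z]\Vert\leq1\bigr\}
\]
induces the weak$^{\ast}$-topology on the state space of $C_{\mathrm{r}}^{\ast}(G)$.
\end{definition}

\section{Word-lengths on $(\mathbb{Z}/2\mathbb{Z})\wr\Gamma$}

From now on $\Gamma$, $G$ and $\ell$ are as in Theorem \ref{MainTheorem}, and $S$ is the generating set defining $\ell$. Elements of $G$ are pairs $(E,g)$ with $E\subseteq\Gamma$ finite and $g\in\Gamma$, multiplied by
\[
(E,g)(F,h)=(E\bigtriangleup gF,gh).
\]
The points of $E$ are said to be \emph{lit} in $(E,g)$. We identify $g\in\Gamma$ with $(\emptyset,g)$. For $x\in\Gamma$, the \emph{toggle} $t_{x}:=(\{x\},e)=xt_{e}x^{-1}$ is an involution, and
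\begin{equation}\label{eq:Toggle}
t_{x}(E,g)=(E\bigtriangleup\{x\},g)=(E,g)\,t_{g^{-1}x}.
\end{equation}
Let $R\subseteq\Gamma$ be the finite set of points that are lit in some element of $S$, and put $c:=\ell(t_{e})+2\max_{f\in R}\ell(f)$.

\begin{lemma}\label{Insertion}
If $y$ is lit in $\gamma\in G$, then $\ell(t_{x}\gamma)\leq\ell(\gamma)+2\ell(y^{-1}x)+c$ for all $x\in\Gamma$.
\end{lemma}

\begin{proof}
Write $\gamma=s_{1}\cdots s_{q}$ with $s_{i}\in S$ and $q=\ell(\gamma)$. Let $i$ be the first index such that $y$ is lit in $s_{1}\cdots s_{i}$, and write $s_{1}\cdots s_{i-1}=(E,g)$. Then $f:=g^{-1}y$ is lit in $s_{i}$, so $f\in R$. By \eqref{eq:Toggle},
\[
t_{x}\gamma=s_{1}\cdots s_{i-1}\,t_{h}\,s_{i}\cdots s_{q},\qquad\text{where }h:=g^{-1}x=fy^{-1}x,
\]
and $\ell(t_{h})\leq2\ell(h)+\ell(t_{e})\leq2\ell(y^{-1}x)+c$.
\end{proof}

Fix $a,b\in\Gamma$ generating a free subsemigroup of rank two, and let $X_{n}\subseteq\Gamma$ be the set of products of exactly $n$ factors from $\{a,b\}$. The sets $X_{n}$ are pairwise disjoint, and $\#X_{n}=2^{n}$. Put $m:=\max\{\ell(a),\ell(b)\}$ and $C:=4m+c$. The amount by which $t_{x}$ shortens $\gamma$ is
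\[
\Delta_{x}(\gamma):=\max\{\ell(\gamma)-\ell(t_{x}\gamma),0\}\leq\ell(t_{x}).
\]

\begin{proposition}\label{MeanSquare}
For all $n\geq1$ and $\gamma\in G$, we have $2^{-n}\sum_{x\in X_{n}}\Delta_{x}(\gamma)^{2}\leq12C^{2}$.
\end{proposition}

\begin{proof}
Let $x,y\in\Gamma$ be distinct. If $y$ is lit in $\gamma$, then it is lit in $t_{x}\gamma$, and Lemma \ref{Insertion} applied to $t_{x}\gamma$ gives $\Delta_{x}(\gamma)\leq2\ell(y^{-1}x)+c$. Otherwise $y$ is lit in $t_{y}\gamma$, and the lemma applied to $t_{y}\gamma$ and the toggle $t_{y}$ gives $\Delta_{y}(\gamma)\leq c$. In both cases,
\begin{equation}\label{eq:Pair}
\min\{\Delta_{x}(\gamma),\Delta_{y}(\gamma)\}\leq2\ell(y^{-1}x)+c.
\end{equation}
We deduce that for every integer $k\geq0$,
\begin{equation}\label{eq:Tail}
\#\{x\in X_{n}\mid\Delta_{x}(\gamma)>Ck\}\leq2^{n-k}.
\end{equation}
This is trivial for $k=0$. For $k\geq n$ the set is empty, since $\ell(t_{x})\leq2mn+\ell(t_{e})\leq Cn$ for $x\in X_{n}$. Let $0<k<n$. If distinct $x,y\in X_{n}$ share their first $n-k$ letters, then $\ell(y^{-1}x)\leq2mk$, so the right side of \eqref{eq:Pair} is at most $Ck$. Hence each of the $2^{n-k}$ possible prefixes contributes at most one element to the set, and \eqref{eq:Tail} follows.

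Grouping the non-zero terms according to the $k$ with $Ck<\Delta_{x}(\gamma)\leq C(k+1)$, we obtain
\[
2^{-n}\sum_{x\in X_{n}}\Delta_{x}(\gamma)^{2}\leq C^{2}\sum_{k\geq0}(k+1)^{2}2^{-k}=12C^{2}.\qedhere
\]
\end{proof}

\section{Word-length spectral triples of $(\mathbb{Z}/2\mathbb{Z})\wr\Gamma$}

\subsection{Averages of toggles}

For $n\geq1$, consider the self-adjoint element
\[
z_{n}:=2^{-n}\sum_{x\in X_{n}}\lambda_{t_{x}}\in\mathbb{C}[G].
\]

\begin{theorem}\label{CommutatorBound}
For all $n\geq1$, we have $\Vert[D_{\ell},z_{n}]\Vert\leq7C$.
\end{theorem}

\begin{proof}
Let $M_{x}$ be the operator of multiplication by the bounded function $\Delta_{x}$ on $\ell^{2}(G)$. Since $t_{x}^{2}=e$, we have $\ell(t_{x}\gamma)-\ell(\gamma)=\Delta_{x}(t_{x}\gamma)-\Delta_{x}(\gamma)$, so \eqref{eq:Commutator} reads $[D_{\ell},\lambda_{t_{x}}]=M_{x}\lambda_{t_{x}}-\lambda_{t_{x}}M_{x}$. Both $M_{x}$ and $\lambda_{t_{x}}$ are self-adjoint, and therefore
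\[
[D_{\ell},z_{n}]=T^{\ast}-T,\qquad\text{where }T:=2^{-n}\sum_{x\in X_{n}}\lambda_{t_{x}}M_{x}.
\]
For $\xi\in\ell^{2}(G)$, the Cauchy--Schwarz inequality and Proposition \ref{MeanSquare} give
\[
\Vert T\xi\Vert^{2}\leq2^{-n}\sum_{x\in X_{n}}\Vert M_{x}\xi\Vert^{2}=\sum_{\gamma\in G}|\xi(\gamma)|^{2}\,2^{-n}\sum_{x\in X_{n}}\Delta_{x}(\gamma)^{2}\leq12C^{2}\Vert\xi\Vert^{2}.
\]
Thus $\Vert[D_{\ell},z_{n}]\Vert\leq2\sqrt{12}\,C\leq7C$.
\end{proof}

\subsection{Proof of the main result}

It remains to find states that approach $\tau$ but are told apart from it by the $z_{n}$.

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Let $K_{n}:=\{(E,e)\mid E\subseteq X_{n}\}$, a finite subgroup of $G$, and let $\psi_{n}$ be the vector state of $(\#K_{n})^{-1/2}\sum_{\gamma\in K_{n}}\delta_{\gamma}$. Then $\psi_{n}(\lambda_{\gamma})$ equals $1$ for $\gamma\in K_{n}$ and $0$ otherwise. As the $X_{n}$ are disjoint, each $\gamma\neq e$ lies in at most one $K_{n}$. So $\psi_{n}\to\tau$ pointwise on $\mathbb{C}[G]$, and by density in the weak$^{\ast}$-topology. But $\psi_{n}(z_{n})=1$ and $\tau(z_{n})=0$, so Theorem \ref{CommutatorBound} gives $\rho_{\ell}(\psi_{n},\tau)\geq(7C)^{-1}$ for all $n$. Hence $\rho_{\ell}$ does not induce the weak$^{\ast}$-topology.
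\end{proof}

\begin{remark}\label{Examples}
Every non-elementary word-hyperbolic group contains a copy of $\mathbb{F}_{2}$ \cite[Chapter 8]{GhysHarpe}, so Theorem \ref{MainTheorem} applies to it. The theorem also applies to the group $\Gamma$ of affine maps of $\mathbb{R}$ generated by $a(u)=2u$ and $b(u)=2u+1$. Indeed, a word of length $n$ in $a$ and $b$ is a map $u\mapsto2^{n}u+j$, and the $n$ binary digits of $j$ recover the word. For this $\Gamma$ the group $G$ is solvable.
\end{remark}

The argument does not cover $\Gamma=\mathbb{Z}$, where \cite{AustadKyed} provides a generating set with a non-metric triple. We leave the following undecided.

\begin{question}
Does $(\mathbb{Z}/2\mathbb{Z})\wr\mathbb{Z}$ have a finite symmetric generating set whose word-length triple is metric?
\end{question}

\end{document}
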